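\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\opH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Gq}{G(\mathbb{F}_q)}
\newcommand{\Gp}{G(\mathbb{F}_p)}
\newcommand{\ul}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\nl}{\mathfrak{n}}
\newcommand{\slice}{\mathfrak{s}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\al}{\alpha}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ZP}{\mathbb{Z}\Phi}

\begin{document}

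\title{Vanishing ranges for finite groups of Lie type via slices and invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For primes larger than the Coxeter number, Bendel, Nakano and Pillen found the
first non-trivial cohomology in the defining characteristic for the simply laced
groups of adjoint type and for most simply connected groups of types $B$, $D$
and $E$. They also obtained vanishing ranges in types $F_4$ and $G_2$. We give a
short proof of these results which uses neither partition functions nor computer
calculations. Lower bounds come from restricting equivariant polynomials to a
linear slice, and the extremal classes come from a quadratic form, a cubic form
and a Pfaffian. The argument also settles the cases left open in type $E_6$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be an algebraically closed field of characteristic $p$, let $G$ be a
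simple algebraic group split over $\mathbb{F}_p$, and let $q=p^r$. The
cohomology $\opH^\bullet(\Gq,k)$ begins with a long gap, about which one may ask
three questions.

\smallskip\noindent
(1.1.1) For which $D$ is $\opH^i(\Gq,k)=0$ whenever $0<i<D$?

\noindent
(1.1.2) What is the largest such $D$, the \emph{sharp bound}?

\noindent
(1.1.3) What is the dimension of the cohomology in that degree?
\smallskip

The first answers to (1.1.1) are due to Quillen \cite{Q}, Friedlander \cite{F}
and Hiller \cite{H}. For $p$ larger than the Coxeter number $h$, Bendel, Nakano
and Pillen treated types $A$ and $C$ in \cite{BNP1} and the other types in
\cite{BNP2}. Sprehn \cite{S} later constructed a non-zero class of degree
$r(2p-3)$ in every untwisted type by a transfer argument; his construction does
not address vanishing. See \cite{Be} for a survey.

We reprove the theorems of \cite{BNP2} on the cohomology of the finite groups.
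They are collected in the table below, where $p>h$, the group is simply
connected except in the first row, and $n'=2\lceil n/2\rceil$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|c|}\hline
group & $D$ & status & Theorem\\ \hline
adjoint $A,D,E$, also twisted & $r(2p-3)$ & sharp & \ref{T:ADE}\\
$D_n$, $n\ge4$ & $r(2p-2n)$ & sharp, with (1.1.3) & \ref{T:D}\\
$E_6$ & $r\min\{2p-3,\,4p-36\}$ & sharp & \ref{T:E}\\
$E_7$ & $r\min\{2p-3,\,3p-30\}$ & sharp & \ref{T:E}\\
$E_8$ & $r(2p-3)$ & sharp & \ref{T:E}\\
$B_n$, $n\ge3$, $r=1$ & $\min\{2p-3,\,n'(p-n')/2\}$ &
 sharp, with (1.1.3) if $D<2p-3$ & \ref{T:B}\\
$G_2$ & $r(2p-8)$ & vanishing & \ref{T:GF}\\
$F_4$ & $r(2p-9)$ & vanishing & \ref{T:GF}\\ \hline
\end{tabular}
\end{center}

\noindent
This is slightly more than is proved in \cite{BNP2}. There the sharp bound for
$E_6$ is left open when $p=17$ with $r$ even and when $p=19$ with $r>1$, and
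$G_2$ and $F_4$ are considered only for $r=1$. The auxiliary dimension formulas
of \cite{BNP2} for algebraic group cohomology are not needed here and are not
reproved.

\subsection{}
As in \cite{BNP1}, we filter an induced module and arrive at spaces
$\Hom_B(V(\la),S^m(\ul^*)\otimes\mu)$. Most of \cite{BNP2} is spent evaluating
their dimensions as alternating sums of Kostant's partition function, by
recursions, by case analysis and with MAGMA. We work instead with their elements,
which are equivariant polynomials on $\ul$. Such a polynomial cannot vanish on a
subspace whose translates are dense, and this gives a single inequality
(Proposition~\ref{P:slice}). One family in type $B$ needs a further argument with
sign changes (Lemma~\ref{L:B1}). Classical invariants show that the bounds are
attained. Finally, viewing $\Gq$ inside $G^r$ replaces all inductions on $r$ by
the K\"unneth formula.

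The filtration, formula \eqref{E:ext} and the use of a least weight for
non-vanishing are ideas of \cite{BNP1}, and we derive the versions we need. The
case $L=T$ of Proposition~\ref{P:slice} is the root counting of
\cite{BNP1,BNP2}, and Section~3 follows \cite[Section 3]{BNP2}. Studying
equivariant polynomials by restriction goes back at least to Brylinski's work on
$q$-analogues of weight multiplicity \cite{Br}. The passage to $G^r$ is the usual
restriction of scalars, and the highest weight vectors we use in $S(\ul^+)$ are
familiar from Kostant's cascade \cite{Ko}.

\subsection{\bf Notation.}
Our conventions are those of \cite{Jan}, with Bourbaki's numbering and
coordinates. From now on $G$ is simply connected and $p>h$. The Frobenius map is
$F$. The Borel subgroup $B=TU$ corresponds to the negative roots, and $U^+$ is
opposite to $U$. The Lie algebras of $G,U,U^+$ are $\gl,\ul,\ul^+$, and $X_\al$
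is a Chevalley root vector. Thus the weights of $S^m(\ul^*)$ are sums of $m$
positive roots. The weight lattice is $X$, the dominant weights form $X_+$, and
$p$ is prime to $|X/\ZP|$. The induced and Weyl modules are $H^0(\la)$ and
$V(\la)=H^0(\la^*)^*$. The highest root is $\ta$ and the highest short root is
$\al_0$. We write $[\al_a]$ and $x_a$ for the linear functionals giving the
coefficients of $\al_a$ and $\ep_a$, and we put $t=\langle-,\ta^\vee\rangle$.

For $w\in W$ let $\Phi(w)=\{\al\in\Phi^+:w^{-1}\al<0\}$. This set has $\ell(w)$
elements and sum $-w\cdot0$, and $\Phi^+\setminus\Phi(w)$ is closed under
addition of roots. A standard Levi subgroup $L$ has roots $\Phi_L$ and Weyl group
$W_L$. We put $U_L=U\cap L$ and $\Psi_L=\Phi^+\setminus\Phi_L$, and note that
$W_L$ permutes $\Psi_L$. For $\mu\in X_+$, the Levi subgroup whose roots are
those orthogonal to $\mu$ is $L_\mu$, and $\Psi_\mu=\Psi_{L_\mu}$.

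\section{Strategy and General Tools}

\subsection{\bf Standard Results.}
Besides the basic theory in \cite{Jan}, we quote three results.
\begin{itemize}
\item[(Q1)] (Donkin, Koppinen \cite[II.4.20, II.A.15]{Jan}.) The
$G\times G$-module $k[G]$ has a filtration with one section
$H^0(\la)\otimes H^0(\la^*)$ for each $\la\in X_+$. The sections indexed by any
downward closed subset of $X_+$ can be arranged to form a submodule.
\item[(Q2)] (\cite{AJ,KLT}; see \cite[II.12.15]{Jan}.) Let $\la\in X_+$. Then
$\opH^i(G_1,H^0(\la))=0$ unless $\la=p\mu+w\cdot0$ and $i=2m+\ell(w)$ with
$m\ge0$. In that case $\mu$ and $w$ are unique, $\mu$ is dominant, and
$\opH^i(G_1,H^0(\la))^{(-1)}\cong\ind_B^G(S^m(\ul^*)\otimes\mu)$. This module has
a good filtration.
\item[(Q3)] (\cite[Section 3]{AJ}.) $\ind_B^GS^\bullet(\ul^*)$ is the graded
coordinate ring of the nilpotent cone.
\end{itemize}
Weyl modules have no higher extensions with modules having a good filtration. So
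by (Q2) the Lyndon--Hochschild--Serre spectral sequence for $G_1$ collapses, and
for $\la'\in X_+$ we get
\begin{equation}\label{E:ext}
\Ext^i_G(V(\la')^{(1)},H^0(\la))\cong\Hom_B(V(\la'),S^m(\ul^*)\otimes\mu)
\qquad\text{if }\la=p\mu+w\cdot0,\ \ i=2m+\ell(w).
\end{equation}
The left side is zero for all other $\la$ and $i$. We regard an element $\phi$ of
the right side as a $U$-map $V(\la')\to k[\ul]$ that lowers weights by $\mu$. A
highest weight vector $v$ generates $V(\la')$ over $B$, so the polynomial
$\phi(v)$ determines $\phi$.

\subsection{\bf The Filtration.}
Let $\sigma$ be a graph automorphism of $G$, trivial except in Section~3, and let
$\Gamma$ be the group of fixed points of $\sigma F^r$. Then $\Gamma$ is also the
group of fixed points on $\bG=G^r$ of
\[
\theta(g_1,\dots,g_r)=(\sigma F(g_r),F(g_1),\dots,F(g_{r-1})).
\]
By the Lang--Steinberg theorem, and because $d\theta=0$, the map
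$g\mapsto g\theta(g)^{-1}$ identifies $\bG/\Gamma$ with $\bG$. Hence
$\ind_\Gamma^{\bG}k$ is the module $\M=k[\bG]$ on which $g$ acts as
$(g,\theta(g))\in\bG\times\bG$. Induction from a finite subgroup is exact, so
$\opH^\bullet(\Gamma,k)\cong\opH^\bullet(\bG,\M)$.

By (Q1), $\M$ has a filtration with one section $\M(\bla)$ for each
$\bla=(\la_1,\dots,\la_r)\in X_+^r$. Put $\la_{r+1}=\la_1\circ\sigma$. The $j$th
factor of $\bG$ acts on $H^0(\la_j)$ directly and on $H^0(\la_{j+1}^*)$ through
$F$. The K\"unneth formula therefore gives
\begin{equation}\label{E:kun}
\opH^\bullet(\bG,\M(\bla))\cong
\bigotimes_{j=1}^r\Ext^\bullet_G(V(\la_{j+1})^{(1)},H^0(\la_j)).
\end{equation}
Left translation by the centre of $\bG$ splits $\M$ into summands $\M_\xi$, one
for each $\xi\in(X/\ZP)^r$, containing the sections with $\bla\in\xi$. The
summand $\M_0$ is the coordinate ring of $G_{\rm ad}^r$, and the centre has order
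prime to $p$. So $\opH^\bullet(\bG,\M_0)$ is the cohomology of the corresponding
finite group $\Gamma_{\rm ad}$ of adjoint type.

The section $\M(0)=k$ has no higher cohomology. We say that $\bla\neq0$
\emph{contributes in degree $i$} if $\opH^i(\bG,\M(\bla))\ne0$. For $i>0$ the
dimension of $\opH^i(\bG,\M_\xi)$ is at most the sum of the dimensions of these
contributions over $\bla\in\xi$.

\begin{lemma}\label{L:cycle}
Suppose $\bla$ contributes in degree $i$. Then $\la_j=p\mu_j+w_j\cdot0$ with
$0\ne\mu_j\in X_+$ for all $j$, and there are integers $m_j\ge0$ such that
\[
\Hom_B(V(\la_{j+1}),S^{m_j}(\ul^*)\otimes\mu_j)\neq0,\qquad
i=\sum_{j=1}^rd_j,\quad\text{where }d_j=2m_j+\ell(w_{j+1}).
\]
Moreover $\mu_j\equiv p\mu_{j+1}\pmod{\ZP}$.
\end{lemma}

\begin{proof}
If $\mu_{j+1}=0$ then $\la_{j+1}=0$. Since $\opH^\bullet(G,H^0(\la_j))=0$ unless
$\la_j=0$, going round the cycle would give $\bla=0$. The rest follows from
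\eqref{E:ext} and \eqref{E:kun}, as $\ell(w_{r+1})=\ell(w_1)$ and
$\la_{j+1}-\mu_j$ is a weight of $S^{m_j}(\ul^*)$.
\end{proof}

The notation of this lemma is used throughout.

\subsection{\bf Degree Bounds.}
For a real linear functional $f$ on the weights, let $\slice_f\subseteq\ul$ be
the span of the $X_{-\al}$ with $\al\in\Phi^+$ and $f(\al)\le2$. Call $(f,L)$
\emph{admissible} if $U_L\cdot\slice_f$ is dense in $\ul$. Differentiating
$U_L\times\slice_f\to\ul$ shows that this holds whenever
\begin{equation}\label{E:adm}
[\ul_L,y]+\slice_f=\ul\quad\text{for some }y\in\slice_f,
\end{equation}
where $\ul_L=\operatorname{Lie}U_L$. Put
$c(f,L)=\sum_{\al\in\Psi_L}\max\{f(\al)-1,0\}$.

\begin{proposition}\label{P:slice}
Let $\la'=p\mu'+w'\cdot0$ be dominant, and let $(f,L)$ be admissible with
$L\subseteq L_{\mu'}$. If $\Hom_B(V(\la'),S^m(\ul^*)\otimes\mu)\ne0$, then
\[
2m+\ell(w')\ \ge\ pf(\mu')-f(\mu)-c(f,L).
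\]
If equality holds, then for some $z\in W_L$ the set $z\Phi(w')$ contains every
$\al\in\Psi_L$ with $f(\al)>1$ and no root with $f(\al)<1$.
\end{proposition}

\begin{proof}
Take $\phi\ne0$. By density, $\phi(u^{-1}v)(y)=\phi(v)(uy)\ne0$ for some
$u\in U_L$ and $y\in\slice_f$. So the $L$-submodule generated by $v$ contains a
vector, of weight $\nu$ say, whose image does not vanish on $\slice_f$. Then
$\nu-\mu$ is a sum of $m$ roots on which $f\le2$, so $2m\ge f(\nu)-f(\mu)$.

The weight $\nu$ lies in the convex hull of $W_L\la'$, so $f(\nu)\ge f(z\la')$
for some $z\in W_L$. Since $z$ fixes $\mu'$, we get
\[
2m+\ell(w')\ \ge\ pf(\mu')-f(\mu)-\sum_{\al\in z\Phi(w')}(f(\al)-1).
\]
For a positive root $\al$ of $L$ we have
$\langle w'\rho,\al^\vee\rangle=\langle\la'+\rho,\al^\vee\rangle>0$. Hence
$\Phi(w')\subseteq\Psi_L$, and so $z\Phi(w')\subseteq\Psi_L$. The last sum is
therefore at most $c(f,L)$, with equality only in the stated situation.
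\end{proof}

Suppose that $f$ is $\sigma$-invariant and takes values in $\{0,1,2\}$ on
$\Phi^+$, the value $2$ occurring $c$ times. Then $(f,T)$ is admissible, and in
Lemma~\ref{L:cycle} we have
\begin{equation}\label{E:sum}
d_j\ge pf(\mu_{j+1})-f(\mu_j)-c,\qquad\text{hence}\qquad
i\ge(p-1)\sum_{j=1}^rf(\mu_j)-rc.
\end{equation}
In every type this applies to $f=t$, with $c=1$.

\subsection{\bf Non-vanishing.}
Let $\cS$ be the set of pairs $(\eta,m)$ with $\eta\in X_+$ and
$\Hom_B(V(\eta),S^m(\ul^*))\ne0$. It contains $(0,0)$.

\begin{lemma}\label{L:S}
\begin{itemize}
\item[(a)] $\cS$ is closed under addition.
\item[(b)] If $(\eta,m)\in\cS$ and $\mu\in X_+$, then
$\Hom_B(V(\eta+\mu),S^m(\ul^*)\otimes\mu)\ne0$.
\item[(c)] If $S^m(\ul^+)$ contains a non-zero $U^+$-fixed vector of weight
$\eta$, then $(\eta,m)\in\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
There is a $G$-map $V(\eta+\eta')\to V(\eta)\otimes V(\eta')$ respecting highest
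weight vectors. Follow it by multiplication in the domain $S(\ul^*)$ for (a), and
by the $B$-map $V(\mu)\to\mu$ for (b). In (c) the vector defines a $G$-map
$V(\eta)\to S^m(\gl)$. As $p>h$, an invariant form identifies $\gl$ with
$\gl^*$, and restriction to $\ul$ then maps $S^m(\ul^+)$ bijectively to
$S^m(\ul^*)$.
\end{proof}

Let $\mu$ be a non-zero minuscule dominant weight or $\al_0$, and let $w_\mu$ be
the element with $\Phi(w_\mu)=\Psi_\mu$. The identity
$\sum_{\al>0}\langle\mu,\al^\vee\rangle\al=h\mu$ shows that
\[
\la_\mu:=p\mu+w_\mu\cdot0=
\begin{cases}(p-h)\mu&\text{if $\mu$ is minuscule,}\\
(p-h+1)\al_0&\text{if }\mu=\al_0.\end{cases}
\]
When $h$ is even we put $\kappa=(p-h-1)/2$. Then $\la_\mu-\mu=2\kappa\mu$ for
minuscule $\mu$.

\begin{proposition}\label{P:nonvan}
Let $\mu$ be as above and fixed by $\sigma$, and let $\xi$ be the class of
$\bla_\mu=(\la_\mu,\dots,\la_\mu)$. Suppose that $(\la_\mu-\mu,m)\in\cS$, and put
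$D=2m+|\Psi_\mu|$. If no tuple in $\xi$ contributes in a degree below $rD$, then
$\opH^{rD}(\bG,\M_\xi)\ne0$.
\end{proposition}

\begin{proof}
The weights $p\mu'+w\cdot0$ in one coset of $\ZP$ form a regular orbit of the
affine Weyl group. Along a minimal gallery from the bottom alcove to another
dominant alcove the members of this orbit increase, and the first wall crossed is
the upper wall of the bottom alcove. Now $\la_\mu$ lies in the bottom alcove if
$\mu$ is minuscule, and it is the mirror image of $0$ in that wall if
$\mu=\al_0$. So $\la_\mu$ is the least non-zero dominant weight of its orbit.

Let $\M'\subseteq\M_\xi$ be the submodule formed by the sections with
$\la_j\le\la_\mu$ for all $j$. By Lemma~\ref{L:cycle}, only $\bla_\mu$ can
contribute to it. So $\opH^{rD}(\bG,\M')\cong\opH^{rD}(\bG,\M(\bla_\mu))$, which
is non-zero by \eqref{E:ext}, \eqref{E:kun} and Lemma~\ref{L:S}(b). This group
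embeds in $\opH^{rD}(\bG,\M_\xi)$, since $\opH^{rD-1}(\bG,\M_\xi/\M')=0$ by
hypothesis.
\end{proof}

\subsection{\bf Dimensions.}
For $f\ge0$ on $\Phi^+$, let $L^f$ be the Levi subgroup whose roots are those
killed by $f$. It acts on the span $\slice_f^2$ of the $X_{-\al}$ with
$f(\al)=2$.

\begin{lemma}\label{L:dim}
Let $\mu$ be minuscule, let $(f,L_\mu)$ be admissible, and let
$f(\la_\mu-\mu)=2m$. If $L^f\subseteq L_\mu$ and $L^f$ has a dense orbit on
$\slice_f^2$, then $\dim\Hom_B(V(\la_\mu),S^m(\ul^*)\otimes\mu)\le1$.
\end{lemma}

\begin{proof}
The line $kv$ is stable under $L_\mu$. So $\phi(v)$ is $U_{L_\mu}$-invariant, and
it is determined by its restriction to $\slice_f$. Because $f(\la_\mu-\mu)=2m$,
this restriction involves only the coordinates on $\slice_f^2$. There it is a
$(B\cap L^f)$-eigenvector whose weight is a character of $L^f$, hence an
$L^f$-eigenvector. It is therefore determined by its value at one point of the
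dense orbit.
\end{proof}

\section{The Simply Laced Case}

\subsection{}
Here $\sigma$ may be any graph automorphism.

\begin{theorem}\label{T:ADE}
Suppose $\Phi$ is simply laced and $p>h$. Then
\begin{itemize}
\item[(a)] $\opH^i(\Gamma_{\rm ad},k)=0$ for $0<i<r(2p-3)$;
\item[(b)] $\opH^{r(2p-3)}(\Gamma_{\rm ad},k)\ne0$ and
$\opH^{r(2p-3)}(\Gamma,k)\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
If a tuple in $(\ZP)^r$ contributes, then each $\mu_j$ is a non-zero dominant
weight in $\ZP$. So $\mu_j\ge\ta$ and $t(\mu_j)\ge2$. By \eqref{E:sum} the degree
is at least $r(2p-3)$, which gives (a).

For (b), apply Proposition~\ref{P:nonvan} with $\mu=\ta$. The vector $X_{\ta}$
shows that $(\ta,1)\in\cS$, so $(\la_{\ta}-\ta,\,p-h)=(p-h)(\ta,1)\in\cS$. Since
$|\Psi_{\ta}|=2h-3$, we have $D=2p-3$.
\end{proof}

In Sections 4 and 5 it remains to consider tuples outside $(\ZP)^r$. By
Lemma~\ref{L:cycle}, if such a tuple contributes then no $\mu_j$ lies in $\ZP$.

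\section{Type $D_n$, $n\ge4$}

\subsection{\bf Restrictions.}\label{SS:Dres}
Here $h=2n-2$ and $2\om_1\in\ZP$. So either all the $\mu_j$ lie in $\om_1+\ZP$,
or all have coordinates in $\frac12+\mathbb{Z}$. Suppose the latter holds and
$n\ge5$. For $f=x_1+x_2+x_3+x_4$ we have $c=6$ and $f(\mu_j)\ge2$, so
\eqref{E:sum} gives $i\ge r(2p-8)>r(2p-2n)$. For $n=4$ the three non-zero cosets
are permuted by triality. It therefore suffices to study $\om_1+\ZP$.

\subsection{\bf The case of $\om_1$.}

\begin{lemma}\label{L:D}
Let $\xi$ be the class of $(\om_1,\dots,\om_1)$. Then $\opH^i(\bG,\M_\xi)$ is
zero for $i<r(2p-2n)$ and one-dimensional for $i=r(2p-2n)$.
\end{lemma}

\begin{proof}
Take $f=2x_1$. It equals $2$ on the $2n-2$ roots $\ep_1\pm\ep_a$ that make up
$\Psi_{\om_1}$, and it vanishes on the other positive roots. As $f(\mu_j)\ge2$,
\eqref{E:sum} gives $i\ge r(2p-2n)$.

The root vectors for $\Psi_{\om_1}$ span an abelian ideal of $\ul^+$, which is
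the natural module for the derived group of $L_{\om_1}$. The invariant quadratic
element of its symmetric square is fixed by $U^+$, so $(2\om_1,2)\in\cS$. Hence
$(2\kappa\om_1,2\kappa)\in\cS$. Since $4\kappa+2n-2=2p-2n$,
Proposition~\ref{P:nonvan} gives non-vanishing.

If $i=r(2p-2n)$, then $x_1(\mu_j)=1$ for all $j$, and $\Phi(w_j)=\Psi_{\om_1}$ by
the equality statement of Proposition~\ref{P:slice}. So
$\la_j=p\mu_j-(2n-2)\ep_1$ has first coordinate less than $p$, while its other
coordinates are multiples of $p$. Dominance forces $\mu_j=\om_1$, and then
$m_j=2\kappa$. The non-isotropic vectors form a dense orbit of $L^f=L_{\om_1}$ on
$\slice_f^2$. By Lemma~\ref{L:dim} and \eqref{E:kun} the dimension is at most
one.
\end{proof}

\subsection{\bf Summary.}
Tuples in $(\ZP)^r$ contribute only in degrees at least $r(2p-3)$. Combining this
with Section~\ref{SS:Dres} and Lemma~\ref{L:D} proves the following.

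\begin{theorem}\label{T:D}
Suppose $\Phi$ is of type $D_n$ with $n\ge4$, and $p>2n-2$. Then
\begin{itemize}
\item[(a)] $\opH^i(\Gq,k)=0$ for $0<i<r(2p-2n)$;
\item[(b)] $\opH^{r(2p-2n)}(\Gq,k)$ has dimension $1$ if $n\ge5$ and dimension
$3$ if $n=4$.
\end{itemize}
\end{theorem}

\section{Type $E$}

\subsection{\bf Type $E_6$.}\label{SS:E6}
Let $g=[\al_1]+[\al_6]$. Its values on $\om_1,\dots,\om_6$ are $2,2,3,4,3,2$, and
$\om_2\in\ZP$. Sixteen positive roots involve $\al_1$. Of these, eight have $g=1$
and eight have $g=2$, and no other root has $g\ge2$.

We claim that $(2g,L_{\om_1})$ is admissible. Consider the orthogonal roots
\[
\beta_1=\al_1,\qquad\beta_2=\al_1+\al_2+2\al_3+2\al_4+\al_5,
\]
whose sum is $2\om_1-\om_6$, and put $y=X_{-\beta_1}+X_{-\beta_2}\in\slice_{2g}$.
A root $\delta$ with $g(\delta)=2$ pairs to $1$ with $\beta_1+\beta_2$. So it
pairs to $1$ with one of the two, say $\beta$, and to $0$ with the other,
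$\beta'$. Then $\gamma=\delta-\beta$ is a positive root of $L_{\om_1}$ orthogonal
to $\beta'$, and $[X_{-\gamma},y]=\pm X_{-\delta}$. This verifies \eqref{E:adm}.
We have $c(2g,L_{\om_1})=8\cdot1+8\cdot3=32$, and by symmetry the same statements
hold for $L_{\om_6}$.

Write $g_j=g(\mu_j)$. If $\mu_{j+1}\in\{\om_1,\om_6\}$, then
Proposition~\ref{P:slice} gives
\[
d_j-2g_{j+1}+2g_j\ \ge\ (2p-2)g_{j+1}-32=4p-36.
\]
Otherwise $g_{j+1}\ge3$, and \eqref{E:sum} with $f=g$ and $c=8$ gives
\[
d_j-2g_{j+1}+2g_j\ \ge\ (p-2)g_{j+1}-8\ \ge\ 3p-14\ \ge\ 2p-3.
\]
Summing over $j$ yields $i\ge r\min\{2p-3,4p-36\}$. The minimum is $2p-3$ unless
$p=13$. For $p=13$ we have $\la_{\om_1}=\om_1$, and Proposition~\ref{P:nonvan}
applies with $m=0$ and $D=16=4p-36$.

\subsection{\bf Type $E_7$.}\label{SS:E7}
Take $f=2[\al_7]$, for which $c=27$. Since $\mu_j\ge\om_7$, we have
$f(\mu_j)\ge3$, and \eqref{E:sum} gives $i\ge r(3p-30)$.

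The root vectors for $\Psi_{\om_7}$ span an abelian ideal of $\ul^+$, which is a
$27$-dimensional minuscule module for the derived group $E_6$ of $L_{\om_7}$. The
invariant cubic element of its symmetric cube is fixed by $U^+$. Its weight is a
multiple of $\om_7$ on which $f=6$, so $(2\om_7,3)\in\cS$. Thus
Proposition~\ref{P:nonvan} applies with $m=3\kappa$ and $D=6\kappa+27=3p-30$.

\subsection{\bf Summary.}
In type $E_8$ we have $X=\ZP$. So Theorem~\ref{T:ADE} and Sections \ref{SS:E6}
and \ref{SS:E7} prove the following.

\begin{theorem}\label{T:E}
Suppose $\Phi$ is of type $E$ and $p>h$. Put $D=16$ for $E_6$ with $p=13$,
$D=27$ for $E_7$ with $p=19$, $D=39$ for $E_7$ with $p=23$, and $D=2p-3$ in all
other cases. Then
\begin{itemize}
\item[(a)] $\opH^i(\Gq,k)=0$ for $0<i<rD$;
\item[(b)] $\opH^{rD}(\Gq,k)\ne0$.
\end{itemize}
\end{theorem}

\section{Type $B_n$, $n\ge3$}

\subsection{\bf Restrictions.}\label{SS:Bres}
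In this section $r=1$ and $h=2n$. Suppose $\la=p\mu+w\cdot0$ contributes in
degree $i=2m+\ell(w)$. Unless $\mu$ is $\om_1$ or $\om_n$ we have $t(\mu)\ge2$,
and then $i\ge2p-3$ by \eqref{E:sum}.

\subsection{\bf The case of $\om_1$.}

\begin{lemma}\label{L:B1}
If $\mu=\om_1$, then $i\ge2p-3$.
\end{lemma}

\begin{proof}
Put $L=L_{\om_1}$ and $\ell=\ell(w)$, and write $\ul=\ul_L\oplus\nl$. The
nilradical $\nl$ is an orthogonal space of dimension $2n-1$, on which the derived
group $L'$ of $L$ acts as $SO(\nl)$. The set $\Psi_L$ is the chain
\[
\ep_1-\ep_2<\dots<\ep_1-\ep_n<\ep_1<\ep_1+\ep_n<\dots<\ep_1+\ep_2,
\]
whose successive differences are simple roots of $L$. Since
$\Phi(w)\subseteq\Psi_L$ has closed complement in $\Phi^+$, it consists of the
$\ell$ lowest members of the chain. So $\la$ restricts on $L'$ to the highest
weight of $\Lambda^\ell\nl$. This weight lies in the bottom alcove for $L'$, so
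the $L'$-module generated by $v$ is $\Lambda^\ell\nl$.

On this module $x_1$ takes the value $p-\ell$. Hence a non-zero $\phi$ maps it to
polynomials of degree $m'=p-1-\ell$ on $\nl$ and degree $m''=m-m'$ on $\ul_L$.
Let $\mathcal N\subseteq\mathfrak{so}(\nl)$ be the nilpotent cone. Frobenius
reciprocity, the tensor identity and (Q3) for $L'$ turn $\phi$ into a non-zero
$SO(\nl)$-equivariant polynomial map
\[
\psi\colon\nl\times\mathcal N\longrightarrow(\Lambda^\ell\nl)^*
\]
of bidegree $(m',m'')$. As $m'+\ell$ is even, $\psi$ is equivariant for all of
$O(\nl)=SO(\nl)\times\{\pm1\}$.

Choose an orthonormal basis $e_1,\dots,e_{2n-1}$ of $\nl$. The conjugates of the
multiples of $e_1$ are dense, so some coordinate $\psi_I(e_1,-)$ is non-zero,
where $I\subseteq\{1,\dots,2n-1\}$ and $|I|=\ell$. For each
$a\in I\setminus\{1\}$, the reflection in $e_a$ fixes $e_1$ and therefore changes
the sign of this function. Now $k[\mathcal N]_{m''}$ is spanned by monomials of
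degree $m''$ in the matrix entries $y_{ab}$, and these monomials are eigenvectors
for all the reflections. So one of them changes sign under each of our
reflections, and hence involves every index in $I\setminus\{1\}$. It has only
$2m''$ indices, so $2m''\ge\ell-1$. Thus
\[
i=\ell+2m'+2m''=2p-2-\ell+2m''\ge2p-3.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:B2}
$\opH^{2p-3}(\Gp,k)\ne0$.
\end{lemma}

\begin{proof}
As $\om_n\notin\ZP$, Section~\ref{SS:Bres} and Lemma~\ref{L:B1} show that no
weight in $\ZP$ contributes below degree $2p-3$. Take $\mu=\al_0=\om_1$ in
Proposition~\ref{P:nonvan}. As in type $D$, we have $(2\om_1,2)\in\cS$. The
product of the $n$ simple root coordinates on $\ul$ is a $B$-eigenvector of
weight $\om_1$, so $(\om_1,n)\in\cS$. Hence
$(\la_\mu-\mu,\,2\kappa+n)=\kappa(2\om_1,2)+(\om_1,n)$ lies in $\cS$, and
$D=2(2\kappa+n)+2n-1=2p-3$.
\end{proof}

\subsection{\bf The case of $\om_n$.}
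Here $\Psi_{\om_n}$ consists of the roots $\ep_a$ and $\ep_a+\ep_b$. Put
$n'=2\lceil n/2\rceil$ and
\[
m_0=\kappa n'/2,\qquad D'=n'(p-n')/2=2m_0+|\Psi_{\om_n}|.
\]

\begin{lemma}\label{L:B3}
Suppose $\mu=\om_n$. Then $i\ge D'$, and equality forces $\la=\la_{\om_n}$. The
contribution of $\la_{\om_n}$ in degree $D'$ has dimension at most one.
Furthermore $(\la_{\om_n}-\om_n,m_0)\in\cS$.
\end{lemma}

\begin{proof}
Let $L=L_{\om_n}$. Take $f=x_1+\dots+x_n$ if $n$ is even, and
$f=2x_1+x_2+\dots+x_n$ if $n$ is odd. For even $n$ we have $\slice_f=\ul$. For
odd $n$ the roots with $f>2$ are the $\ep_1+\ep_a$. Split $\{2,\dots,n\}$ into
pairs $\{a,b\}$, and let $y$ be the sum of the corresponding $X_{-\ep_a-\ep_b}$.
Then $[X_{\ep_b-\ep_1},y]=\pm X_{-\ep_1-\ep_a}$, so \eqref{E:adm} holds. In both
cases $f(\om_n)=n'/2$ and $c(f,L)=n'(n'-1)/2$. Proposition~\ref{P:slice} now
gives $i\ge D'$.

Suppose $i=D'$. Since $f\ge2$ on the long roots of $\Psi_L$, and $W_L$ permutes
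them, they all lie in $\Phi(w)$. The complement of $\Phi(w)$ is closed, so
$\Phi(w)$ omits at most one $\ep_a$. It omits none, because
$\ell(w)\equiv D'\equiv|\Psi_L|\pmod2$. Hence $\la=\la_{\om_n}$ and $m=m_0$.

For even $n$, the space $\slice_f^2$ consists of the alternating forms in $n$
variables, and $L^f=L$ acts on it as $GL_n$. For odd $n$, it is the sum of a line
and the alternating forms in $n-1$ variables, and $L^f\subseteq L$ acts as
$GL_1\times GL_{n-1}$. In both cases the non-degenerate elements form a dense
orbit. Since $f(2\kappa\om_n)=2m_0$, Lemma~\ref{L:dim} applies.

Finally, write $\gl=\Lambda^2Y$, where the natural module $Y$ has a weight basis
$u_1,\dots,u_{2n+1}$ in decreasing order of weight. The Pfaffian of the matrix
$(u_a\wedge u_b)_{a,b\le n'}$ is the image of $u_1\wedge\dots\wedge u_{n'}$ under
the natural map $\Lambda^{n'}Y\to S^{n'/2}(\gl)$. So it is fixed by $U^+$. As
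$n'\in\{n,n+1\}$, it has weight $2\om_n$ and the entries of the matrix lie in
$\ul^+$. Thus $(2\om_n,n'/2)\in\cS$, and we multiply this pair by $\kappa$.
\end{proof}

\subsection{\bf Summary.}

\begin{theorem}\label{T:B}
Suppose $\Phi$ is of type $B_n$ with $n\ge3$, and $p>2n$. Put $D=2p-8$ if
$n\in\{3,4\}$, $D=2p-7$ if $n=5$ and $p=11$, $D=2p-5$ if $n\in\{5,6\}$ and
$p=13$, and $D=2p-3$ in all other cases. Then
\begin{itemize}
\item[(a)] $\opH^i(\Gp,k)=0$ for $0<i<D$;
\item[(b)] $\opH^D(\Gp,k)\ne0$, and this group is one-dimensional if $D<2p-3$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $D'=2p-8$ for $n=3,4$ and $D'=3p-18$ for $n=5,6$. For $n\ge7$ we have
$n'\ge8$ and $p-n'\ge(p-1)/2$, so $D'\ge2p-2$. Hence $D=\min\{2p-3,D'\}$. Part
(a) follows from Section~\ref{SS:Bres} and Lemmas \ref{L:B1} and \ref{L:B3}. Part
(b) is Lemma~\ref{L:B2} if $D=2p-3$. Otherwise it follows from Lemma~\ref{L:B3}
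and Proposition~\ref{P:nonvan}.
\end{proof}

\section{Types $G_2$ and $F_4$}

\subsection{}
Here $r$ is arbitrary again. We do not claim that these last two bounds are
sharp.

\begin{theorem}\label{T:GF}
Suppose $p>h$.
\begin{itemize}
\item[(a)] In type $G_2$, $\opH^i(\Gq,k)=0$ for $0<i<r(2p-8)$.
\item[(b)] In type $F_4$, $\opH^i(\Gq,k)=0$ for $0<i<r(2p-9)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We have $t=[\al_2]$ and $t(\om_1)=1$, and $t\ge2$ on all other non-zero
dominant weights. The only root with $2t>2$ is $\ta=3\al_1+2\al_2$. Since
$[X_{-\al_2},X_{-3\al_1-\al_2}]=\pm X_{-\ta}$, the pair $(2t,L_{\om_1})$ is
admissible. The values of $2t$ on $\Psi_{\om_1}$ are $0,2,2,2,4$, so
$c(2t,L_{\om_1})=6$.

Write $t_j=t(\mu_j)$. If $\mu_{j+1}=\om_1$, then Proposition~\ref{P:slice} gives
$d_j-2t_{j+1}+2t_j\ge2p-8$. Otherwise \eqref{E:sum} gives
$d_j-2t_{j+1}+2t_j\ge(p-2)t_{j+1}-1\ge2p-5$. Now sum over $j$.

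(b) The functional $f=\langle-,\al_0^\vee\rangle=2x_1$ is at least $2$ on every
non-zero dominant weight. It equals $2$ on the seven roots $\ep_1$ and
$\ep_1\pm\ep_a$, and it is $0$ or $1$ on the other positive roots. Apply
\eqref{E:sum} with $c=7$.
\end{proof}

\end{document}
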